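\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{twr}{Theorem}[section]
\newtheorem{lem}[twr]{Lemma}
\newtheorem{cor}[twr]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[twr]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\absconv}{absconv}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Spaces with the maximal projection constant]{A short proof of the characterization of spaces with the maximal projection constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real or complex normed space of finite dimension $n \geq 2$. Kobos proved that the absolute projection constant of $X$ attains the K\"onig--Tomczak-Jaegermann bound exactly when a linear image of the dual unit ball lies between the absolutely convex hull of a maximal equiangular tight frame and a certain multiple of the zonotope of that frame. We give a short, self-contained proof of this theorem and of the bound itself. One separation argument produces a measure on the dual unit ball. The support of this measure gives the inner inclusion, and a rank-one perturbation of the frame identity gives the outer one. The argument applies directly to an arbitrary norm, so it needs no polyhedral approximation and no stability estimates.
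\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normed space of finite dimension $n \geq 2$ over $\K$, where $\K=\R$ or $\K=\mathbb{C}$. For a normed space $Y$ containing $X$ isometrically, $\lambda(X,Y)$ is the infimum of the norms of linear projections from $Y$ onto $X$. The \emph{absolute projection constant} $\lambda(X)$ is the supremum of $\lambda(X,Y)$ over all such $Y$. We put
$$d=\frac{n(n+1)}{2}, \quad \varphi=\frac{1}{\sqrt{n+2}} \quad \text{for } \K=\R, \qquad\quad d=n^2, \quad \varphi=\frac{1}{\sqrt{n+1}} \quad \text{for } \K=\mathbb{C},$$
and
$$\delta=\delta_{\K}(n)= \begin{cases} \frac{2}{n+1} \left( 1 + \frac{n-1}{2} \sqrt{n+2}\right) & \text{for } \K=\R, \\[2pt]
\frac{1}{n} \left( 1 + (n-1) \sqrt{n+1} \right) & \text{for } \K=\mathbb{C}. \end{cases}$$
Over both fields these numbers satisfy
\begin{equation}
\label{constants}
\frac{d}{n}=1+(d-1)\varphi^2 \qquad \text{and} \qquad \frac{d\delta}{n}=1+(d-1)\varphi.
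\end{equation}
Unit vectors $w_1,\ldots,w_d \in \K^n$ form a \emph{maximal equiangular tight frame} (a \emph{maximal ETF}) if $\sum_i w_iw_i^*$ is a multiple of the identity and $|\ip{w_i}{w_j}|$ takes a single value for $i \neq j$. Taking the trace and using \eqref{constants}, we see that this means
\begin{equation}
\label{etf}
\frac{n}{d}\sum_{i=1}^{d} w_iw_i^*=\id \qquad \text{and} \qquad |\ip{w_i}{w_j}|=\varphi \quad \text{for } i \neq j.
\end{equation}

The search for the largest projection constant in a given dimension goes back to Gr\"unbaum \cite{grunbaum}, who conjectured in 1960 that for real planes it is $\frac43=\delta_{\R}(2)$. In 1994, K\"onig and Tomczak-Jaegermann \cite{kt1} stated the general bound $\lambda(X)\leq\delta$, and in \cite{kt2} they studied the extremal spaces. Both papers depend on a proposition that Chalmers and Lewicki \cite{cl1} later disproved. Gr\"unbaum's conjecture was confirmed in \cite{cl2}, and again by Basso \cite{basso}. The general bound was established in 2023 by Der\k{e}gowska and Lewandowska \cite{dl1}, who used an inequality of Bukh and Cox \cite{bukhcox} for isotropic measures. Further proofs of the bound appeared in 2026, in \cite{stw} (for real scalars) and in \cite{dl2}.

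The spaces attaining the bound were determined by Kobos (Theorem~1.2 in \cite{kobos}). His description involves the zonotope
$$Z(w_1,\ldots,w_d)=\{a_1w_1+\ldots+a_dw_d : \ a_i \in \K, \ |a_i|\leq 1\}.$$
We state it together with the bound, since our argument gives both.

\begin{twr}
\label{twrmain}
Let $n \geq 2$ and let $X=(\K^n,\|\cdot\|_X)$ be a normed space. Then $\lambda(X)\leq\delta$. Equality holds if and only if there are a maximal ETF $w_1,\ldots,w_d \in \K^n$ and a linear map $T:\K^n\to\K^n$ such that
\begin{equation}
\label{inclusions}
\absconv\{w_1,\ldots,w_d\} \subseteq T(B_{X^*}) \subseteq \frac{n}{d\delta}\,Z(w_1,\ldots,w_d).
\end{equation}
\end{twr}

The only earlier proof of the characterization known to us is the one in \cite{kobos}, and it has three stages. The first finds the equality cases of a weighted inequality for tight frames. The second treats subspaces of $\ell_\infty^N$ by analyzing the entries of a Chalmers--Metcalf operator. The third and longest approximates a general norm by polyhedral ones. As the approximating spaces are only nearly extremal, this requires stability versions of both previous stages.

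The purpose of this paper is to give a proof without the operator and without the approximation. We separate two convex sets of continuous functions on $B_{X^*}$ and obtain a single measure, which bounds $\lambda(X)$ in terms of \emph{every} decomposition of the identity into rank-one operators. One choice of decomposition gives $\lambda(X)\leq\delta$ and shows that, for an extremal space, the measure is carried by a maximal ETF. The decomposition \eqref{etf} is then optimal, and the first-order condition for its optimality is precisely the zonotope inclusion. This last observation is the main new step.

The other ingredients have known sources, although we prove all of them. Lemma~\ref{lemmoment} is Lemma~5 of \cite{bukhcox} with isotropy relaxed to an inequality. We follow the proof of Bukh and Cox, replacing their rank estimate by a shift of the projections $uu^*$ that is familiar from the theory of SIC-POVMs (see \cite{afz} and formula (7) in \cite{fhs}). Lemma~\ref{lemmeasure} is a form of the classical duality between projection constants and $1$-summing norms (see \cite{garlinggordon, tomczak}), proved in the manner of Pietsch's domination theorem. Choosing the inner product according to the dual measure is an idea from \cite{kt1}, used also in \cite{kobos}. The proof of sufficiency is the trace argument behind the classical estimate $\lambda(X)\pi_1(\id_X)\geq n$.

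Section~\ref{secmoment} contains the inequality for measures, and Theorem~\ref{twrmain} is proved in Section~\ref{secchar}. Section~\ref{secuniq}, which is not needed for the theorem, recovers the uniqueness result of \cite{kobos}. Beyond linear algebra, the proof of Theorem~\ref{twrmain} uses the Hahn--Banach theorem, the Riesz representation theorem, and the fact that the mean of a continuous map from a compact set to a finite-dimensional space is a convex combination of finitely many of its values.

Throughout the paper, $\ip{x}{y}=y^*x$ is the standard inner product and $\|\cdot\|$ is the Euclidean norm. A vector $f\in\K^n$ is identified with the functional $\ip{\cdot}{f}$, so that $\|x\|_X=\max_{f\in B_{X^*}}|\ip{x}{f}|$. For an invertible $T$, the set $T(B_{X^*})$ is the dual unit ball of the norm $x\mapsto\|T^*x\|_X$. We call $\K^n$ with such a norm a \emph{position} of $X$; it is isometric to $X$. Any $T$ satisfying \eqref{inclusions} is invertible, because the vectors $w_i$ span $\K^n$. Comparing support functions, we see that \eqref{inclusions} holds for some $T$ if and only if, in some position of $X$,
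\begin{equation}
\label{norms}
\max_{1\leq i\leq d}|\ip{x}{w_i}| \leq \|x\|_X \leq \frac{n}{d\delta}\sum_{i=1}^{d}|\ip{x}{w_i}| \qquad \text{for all } x\in\K^n.
\end{equation}

\section{The Bukh--Cox inequality and its equality conditions}
\label{secmoment}

\begin{lem}
\label{lemmoment}
Let $\mu$ be a compactly supported Borel probability measure on $\K^n$ such that $\int|\ip{x}{y}|^2\,d\mu(y)\leq\frac1n\|x\|^2$ for all $x\in\K^n$. Then
$$F:=\iint|\ip{x}{y}|\,d\mu(x)\,d\mu(y)\leq\frac{\delta}{n}.$$
If equality holds, then there is a maximal ETF $w_1,\ldots,w_d$ such that each of the sets $\{\alpha w_i:|\alpha|=1\}$ has measure $\frac1d$.
\end{lem}

\begin{proof}
Let $m=\int\|x\|\,d\mu(x)$. Summing the assumption over an orthonormal basis gives $\int\|x\|^2\,d\mu(x)\leq1$. Hence $m\leq1$, and $m=1$ only if $\mu$ is carried by the unit sphere. Let $\nu$ be the image of the measure $\|x\|\,d\mu(x)$ on $\K^n\setminus\{0\}$ under $x\mapsto x/\|x\|$. Its total mass is $m$. For unit vectors $u,v$ we write $t=t(u,v)=|\ip{u}{v}|$, and we integrate functions of $t$ with respect to $\nu\otimes\nu$. Then $\iint t=F$. By the inequality $\frac{2}{ab}\leq\frac1{a^2}+\frac1{b^2}$ and symmetry,
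\begin{equation}
\label{second}
\iint t^2=\iint_{x,y\neq0}\frac{|\ip{x}{y}|^2}{\|x\|\|y\|}\,d\mu\,d\mu\leq\iint_{x\neq0}\frac{|\ip{x}{y}|^2}{\|x\|^2}\,d\mu\,d\mu\leq\frac1n.
\end{equation}

The self-adjoint $n\times n$ matrices over $\K$, with the inner product $\tr(AB)$, form a real Euclidean space of dimension $d$, which we identify with $\R^d$. Since $n\varphi^2<1$, there is a real $s$ with $ns^2-2s=-\varphi^2$. For a unit vector $u$, let $q_u\in\R^d$ correspond to the matrix $uu^*-s\id$. Then
$$\ip{q_u}{q_v}=t^2-2s+ns^2=t^2-\varphi^2.$$
The symmetric $d\times d$ matrix $G=\int q_uq_u^*\,d\nu(u)$ therefore has $\tr G=(1-\varphi^2)m$ and $\tr G^2=\iint(t^2-\varphi^2)^2$. Using in turn $(\tr G)^2\leq d\tr G^2$, then $t+\varphi\leq1+\varphi$, and then \eqref{second}, we get
\begin{equation}
\label{chain}
(1-\varphi)^2m^2\leq d\iint\frac{(t^2-\varphi^2)^2}{(1+\varphi)^2}\leq d\iint(t-\varphi)^2\leq\frac dn-2d\varphi F+d\varphi^2m^2.
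\end{equation}
The number $\kappa=d\varphi^2-(1-\varphi)^2$ is positive, since $d+1\geq n+2\geq\varphi^{-2}$ gives $d\varphi^2\geq1-\varphi^2$. Thus \eqref{chain} and \eqref{constants} yield
$$2d\varphi F\leq\frac dn+\kappa m^2\leq\frac dn+\kappa=2\varphi\bigl(1+(d-1)\varphi\bigr)=2d\varphi\,\frac{\delta}{n},$$
which is the desired inequality.

Suppose that $F=\frac{\delta}{n}$. Then $m=1$, so $\mu=\nu$. Moreover, the middle inequality in \eqref{chain} is an equality, so by continuity $t(u,v)\in\{\varphi,1\}$ for all $u,v$ in the support of $\mu$. If such $u,v$ are not parallel, then $q_u,q_v$ are non-zero and orthogonal. Hence the support meets only $k\leq d$ lines through the origin. Let $w_1,\ldots,w_k$ be unit vectors spanning these lines, and let $c_1,\ldots,c_k$ be the measures of the lines. Then
$$\varphi+\frac{1-\varphi}{d}=\frac{\delta}{n}=F=\varphi+(1-\varphi)\sum_{i=1}^{k}c_i^2.$$
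As $\sum_i c_i=1$ and $k\leq d$, the Cauchy--Schwarz inequality forces $k=d$ and $c_i=\frac1d$ for all $i$. Finally, the matrix $\id-\frac nd\sum_iw_iw_i^*$ is positive semidefinite by the assumption and has trace zero, so it vanishes. This proves \eqref{etf}.
\end{proof}

\begin{remark}
The lemma also yields the estimate and the equality conditions in Theorem~1.1 of \cite{kobos}. Given vectors with $\sum_iu_iu_i^*=\id$ and weights $t_i\geq0$ with $\sum_it_i^2=1$, place the mass $t_i^2$ at $u_i/(\sqrt n\,t_i)$ whenever $t_i>0$. Then $nF=\sum_{i,j}t_it_j|\ip{u_i}{u_j}|$. In the case of equality, the vectors $u_i$ with $t_i=0$ vanish, because the others already exhaust the sum $\sum_i\|u_i\|^2=n$.
\end{remark}

\section{Characterization of the extremal spaces}
\label{secchar}

By a \emph{decomposition} we shall mean a finite sum $\id=\sum_ix_if_i^*$, where $x_i\in\K^n$ and $f_i\in B_{X^*}$.

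\begin{lem}
\label{lemmeasure}
There is a Borel probability measure $\mu$ on $B_{X^*}$ such that the seminorm $p(x)=\int|\ip{x}{f}|\,d\mu(f)$ satisfies
\begin{equation}
\label{cost}
\lambda(X)\leq\sum_ip(x_i) \qquad \text{for every decomposition } \id=\sum_ix_if_i^*.
\end{equation}
In a suitable position of $X$, we may also assume that $\Pi=n\int ff^*\,d\mu(f)$ is an orthogonal projection.
\end{lem}

\begin{proof}
With a decomposition we associate the function $h(g)=\sum_i|\ip{x_i}{g}|$ on $B_{X^*}$. If $X\subseteq Y$, extend each functional $\ip{\cdot}{f_i}$ to a functional $\widetilde f_i$ on $Y$ of norm at most $1$. Then $y\mapsto\sum_i\widetilde f_i(y)x_i$ is a projection onto $X$ of norm at most $\max h$. Hence $\max h\geq\lambda(X)$.

The functions $h$ form a convex set, since we can multiply the vectors $x_i$ of two decompositions by $\theta$ and $1-\theta$, respectively, and join the two sums. In the space of real continuous functions on $B_{X^*}$, this set is disjoint from the open convex set $U=\{\psi:\max\psi<\lambda(X)\}$. So there is a non-zero signed measure $\mu$ with $\int\psi\,d\mu\leq\int h\,d\mu$ for all $\psi\in U$ and all $h$. Subtracting a non-negative function preserves $U$, so $\mu$ is positive, and we normalize it to have mass $1$. Taking for $\psi$ the constants smaller than $\lambda(X)$, we obtain \eqref{cost}.

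Now replace $B_{X^*}$ and $\mu$ by their images under an invertible map $T$. Then $p$ becomes $p\circ T^*$, and \eqref{cost} remains true, because $\sum_ix_i(Tf_i)^*=\id$ is equivalent to $\sum_i(T^*x_i)f_i^*=\id$. The positive semidefinite matrix $\Pi$ becomes $T\Pi T^*$, which is an orthogonal projection for a suitable $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twrmain}]
We begin with the upper bound. Take the position of $X$ and $\mu$, $p$, $\Pi$ from Lemma~\ref{lemmeasure}. Since $\int|\ip{x}{f}|^2\,d\mu(f)=\frac1n\|\Pi x\|^2$, the measure $\mu$ satisfies the assumption of Lemma~\ref{lemmoment}, and $p$ vanishes on $\ker\Pi$. The mean of the map $f\mapsto(ff^*,p(f))$ is a convex combination of its values, so there are finitely many $c_i\geq0$ and $f_i\in B_{X^*}$ with
$$\Pi=\sum_i(nc_if_i)f_i^* \qquad \text{and} \qquad \int p\,d\mu=\sum_ic_ip(f_i).$$
We complete the first sum to a decomposition by adding the terms $(r^{-1}e_j)(re_j)^*$, where $(e_j)$ is an orthonormal basis of $\ker\Pi$ and $r>0$ is so small that $re_j\in B_{X^*}$. These terms contribute nothing to \eqref{cost}. Hence, by Lemma~\ref{lemmoment},
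\begin{equation}
\label{bound}
\lambda(X)\leq n\int p\,d\mu=n\iint|\ip{f}{g}|\,d\mu(f)\,d\mu(g)\leq\delta.
\end{equation}

Next, assume that $\lambda(X)=\delta$. Then equality holds in Lemma~\ref{lemmoment}, which provides a maximal ETF $w_1,\ldots,w_d$ with
$$p(x)=\frac1d\sum_{j=1}^{d}|\ip{x}{w_j}|.$$
As $\mu$ is carried by $B_{X^*}$, this ball contains a unimodular multiple of each $w_i$, and hence $w_i$ itself. This is the left inequality in \eqref{norms}.

To prove the right inequality, we differentiate $p$ at $w_i$. This is possible because none of the numbers $\ip{w_i}{w_j}$ is zero. By \eqref{etf} and \eqref{constants}, the gradient with respect to the real inner product $\re\ip{\cdot}{\cdot}$ equals
\begin{equation}
\label{gradient}
\frac1d\sum_{j=1}^{d}\frac{\ip{w_i}{w_j}}{|\ip{w_i}{w_j}|}\,w_j=\frac1d\left(w_i+\frac1\varphi\Bigl(\frac dn-1\Bigr)w_i\right)=\frac{\delta}{n}\,w_i.
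\end{equation}
Moreover, $p(w_i)=\frac{\delta}{n}$ by \eqref{constants}. Now fix $x\in\K^n$ and $f\in B_{X^*}$. For $\varepsilon>0$, multiplying the frame identity in \eqref{etf} on the left by $\id-\varepsilon xf^*$ gives the decomposition
$$\id=\varepsilon xf^*+\frac nd\sum_{i=1}^{d}\bigl(w_i-\varepsilon\ip{w_i}{f}x\bigr)w_i^*.$$
We apply \eqref{cost} to it and expand by means of \eqref{gradient}. As $\varepsilon\to0^+$,
\begin{align*}
\delta&\leq\varepsilon p(x)+\frac nd\sum_{i=1}^{d}p\bigl(w_i-\varepsilon\ip{w_i}{f}x\bigr)\\
&=\varepsilon p(x)+\frac{\delta}{d}\sum_{i=1}^{d}\Bigl(1-\varepsilon\re\bigl(\ip{x}{w_i}\ip{w_i}{f}\bigr)\Bigr)+o(\varepsilon)\\
&=\delta+\varepsilon\Bigl(p(x)-\frac{\delta}{n}\re\ip{x}{f}\Bigr)+o(\varepsilon),
\end{align*}
where the last step uses \eqref{etf} again. Therefore $\re\ip{x}{f}\leq\frac n\delta\,p(x)$. The maximum over $f\in B_{X^*}$ gives the right inequality in \eqref{norms}.

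Conversely, assume that \eqref{inclusions} holds. After changing the position of $X$, we may take $T=\id$. Let $Y$ be the space of bounded $\K$-valued functions on $B_{X^*}$ with the supremum norm. We regard $X$ as a subspace of $Y$ by identifying $x$ with the function $f\mapsto\ip{x}{f}$. By the outer inclusion, each $f\in B_{X^*}$ can be written as $f=\frac{n}{d\delta}\sum_i\overline{a_i(f)}\,w_i$ with $|a_i(f)|\leq1$. This defines elements $a_1,\ldots,a_d$ of the unit ball of $Y$ such that
$$x=\frac{n}{d\delta}\sum_{i=1}^{d}\ip{x}{w_i}\,a_i \qquad \text{in } Y, \text{ for every } x\in X.$$
Applying any bounded projection $P:Y\to X$, we get $\id=\frac{n}{d\delta}\sum_i(Pa_i)w_i^*$. We take the trace and use $w_i\in B_{X^*}$ to obtain
$$n=\frac{n}{d\delta}\sum_{i=1}^{d}\ip{Pa_i}{w_i}\leq\frac{n}{d\delta}\sum_{i=1}^{d}\|Pa_i\|_X\leq\frac n\delta\,\|P\|_{Y\to X}.$$
Thus $\lambda(X)\geq\delta$, and together with \eqref{bound} this finishes the proof.
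\end{proof}

\section{Uniqueness of the extremal spaces}
\label{secuniq}

We conclude with a short derivation of Corollary~5.2 of \cite{kobos}. The interpolation in the last step is taken from that paper. To tell the two extreme norms apart, we count the components of their sets of smooth points.

\begin{cor}
Suppose that $\K^n$ contains a maximal ETF. If $n=2$ and $\K=\R$, then $\lambda(X)=\delta$ holds exactly when the unit ball of $X$ is a linear image of a regular hexagon. In every other case, the equality $\lambda(X)=\delta$ holds for continuum many isometry classes of $n$-dimensional spaces.
\end{cor}

\begin{proof}
Fix a maximal ETF, and let $X_0$ and $X_1$ be the spaces whose norms are the left and the right side of \eqref{norms}, respectively. By \eqref{gradient} each $w_i$ lies in $\frac{n}{d\delta}Z(w_1,\ldots,w_d)$, so $\|\cdot\|_{X_0}\leq\|\cdot\|_{X_1}$.

In $\R^2$ we have $\frac{n}{d\delta}=\frac12$, and every maximal ETF satisfies $w_1+w_2+w_3=0$ after a change of signs. If three real numbers add up to zero, then their largest modulus is half the sum of their moduli. Hence the two norms coincide, their unit ball is a regular hexagon, and Theorem~\ref{twrmain} gives the claim.

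In the other cases, let $D_k$ be the set of points where the norm of $X_k$ is differentiable in the real sense. Then $D_0$ is the union of the $d$ disjoint open sets
$$U_i=\{x: \ |\ip{x}{w_i}|>|\ip{x}{w_j}| \text{ for all } j\neq i\}\ni w_i,$$
while $D_1$ is the complement of the union of the $d$ distinct hyperplanes $w_i^{\perp}$. For $\K=\mathbb{C}$ these hyperplanes have real codimension two, so $D_1$ is connected and $D_0$ is not. For $\K=\R$ and $n\geq3$, each $U_i$ consists of two convex cones, so $D_0$ has $2d$ components. Three hyperplanes with independent normals form $8$ regions, and each further hyperplane splits at least one pair of opposite regions. So $D_1$ has at least $8+2(d-3)>2d$ components. In both cases $X_0$ and $X_1$ are not isometric.

For $\theta\in[0,1]$, the space $X_\theta$ with the norm $(1-\theta)\|\cdot\|_{X_0}+\theta\|\cdot\|_{X_1}$ satisfies \eqref{norms}, so $\lambda(X_\theta)=\delta$. Its Banach--Mazur distance to $X_0$ is a continuous, non-constant function of $\theta$, and therefore takes continuum many values.
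\end{proof}

\end{document}
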